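\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\setlist[enumerate]{label={\rm (\roman*)}}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bx}{\boldsymbol{x}}

\begin{document}

\title{Borel complexity of ideals of a given separation rank}
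\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\I$ be an analytic ideal on $\omega$. The separation rank of $\I$ is the least ordinal $\alpha$ such that some $\Sigma^0_{1+\alpha}$ set contains $\I$ and misses its dual filter. By a theorem of Debs and Saint Raymond, it measures which functions are $\I$-limits of continuous functions. The standard ideal of rank $n$, namely $\Fin^n$, is $\Sigma^0_{2n}$, and their work suggested that no ideal of rank $n$ is $\Pi^0_{2n}$.

We show that this fails for every $n\ge 3$, and we find all combinations of Borel class and rank which occur. There is a $\Sigma^0_\xi$ ideal of rank $\alpha\ge1$ if and only if $1+\alpha\le\xi$ and $(\alpha,\xi)\neq(2,3)$. There is a $\Pi^0_\xi$ ideal of rank $\alpha\ge 1$ if and only if $1+\alpha<\xi$ and $(\alpha,\xi)\ne(2,4)$. In particular, some $\Sigma^0_4$ ideal has rank $3$, although all $\Pi^0_4$ ideals have rank $1$. The examples come from Cantor schemes of stochastically independent sets.

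We also prove that $\rk(\I\otimes\J)=\rk(\J)+\rk(\I)$ for all analytic ideals, which closes the gap between the two known estimates. Two questions are left open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How complicated must an ideal be, if convergence along it is to produce all functions of a given Borel class from continuous ones? This paper gives the exact answer for every countable class. We first fix the terminology and review what is known.

\subsection{Ideals}

By an \emph{ideal} on a countably infinite set $\Omega$ we mean a family $\I\subseteq\cP(\Omega)$ which is stable under subsets and finite unions, includes the finite sets, and omits $\Omega$. Its \emph{dual filter} is $\I^\star=\{\Omega\setminus S:S\in\I\}$. We give $\cP(\Omega)$ the topology of $2^\Omega$. Complementation is a homeomorphism, so $\I$ and $\I^\star$ belong to the same Borel classes. Two examples on $\omega$ will be needed: the $\Sigma^0_2$ ideal $\Fin$ of finite sets, and the $\Pi^0_3$ ideal $\Z$ of sets of asymptotic density zero.

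\subsection{Separation rank}

A set $D$ \emph{separates} $P$ from $Q$ if $P\subseteq D$ and $D\cap Q=\emptyset$. By Lusin's theorem, an analytic ideal is separated from its dual filter by a Borel set. The following notion is due to Debs and Saint Raymond \cite{DSR}, who work with filters.

\begin{definition}\label{def:rank}
The \emph{separation rank}, or simply \emph{rank}, of an analytic ideal $\I$ is
$$
\rk(\I)=\min\{\alpha<\omega_1:\text{some }\Sigma^0_{1+\alpha}\text{ set separates }\I\text{ from }\I^\star\}.
$$
\end{definition}

Both $\I$ and $\I^\star$ are dense, hence $\rk(\I)\ge1$. A function $f:X\to\mathbb{R}$ is the \emph{$\I$-limit} of a sequence of functions $(f_n)$ if $\{n:|f_n(x)-f(x)|\ge\varepsilon\}\in\I$ for all $x\in X$ and $\varepsilon>0$. Such limits of continuous functions were studied by Kat\v{e}tov \cite{Katetov}, Solecki \cite{Solecki}, and Laczkovich and Rec{\l}aw \cite{LR}. They are governed by the rank, see Theorem \ref{thm:DSR}\ref{it:limits}.

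\subsection{Fubini sums and limits}

For $S\subseteq\omega\times\Omega$, write $S_{(n)}=\{j:(n,j)\in S\}$. Let $\I$ be an ideal on $\omega$ and let $\J_0,\J_1,\ldots$ be ideals on $\Omega$. Their \emph{limit} and their \emph{Fubini sum} along $\I$ are the ideals
\begin{align*}
\lim\nolimits_\I\J_n&=\{S\subseteq\Omega:\{n:S\notin\J_n\}\in\I\},\\
\sum\nolimits_\I\J_n&=\{S\subseteq\omega\times\Omega:\{n:S_{(n)}\notin\J_n\}\in\I\}.
\end{align*}
They are analytic whenever $\I$ and all $\J_n$ are. If $\J_n=\J$ for all $n$, the Fubini sum is the \emph{Fubini product} $\I\otimes\J$. We put $\Fin^1=\Fin$ and $\Fin^{n+1}=\Fin\otimes\Fin^n$.

\subsection{Notations}

All pointclasses are boldface, and $\alpha,\beta,\gamma,\xi$ denote countable ordinals. Sums of ordinals are ordinal sums, so $1+\alpha=\alpha$ for infinite $\alpha$. We identify $k\in\omega$ with $\{0,\ldots,k-1\}$, and $\cP(\omega)$ with $2^\omega$. The length of $s\in2^{<\omega}$ is $|s|$. If $T\subseteq X\times Y$ and $x\in X$, then $T_x=\{y:(x,y)\in T\}$.

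We use the following facts from \cite[Section 22]{Kechris}, for $\xi\ge2$. The class $\Sigma^0_\xi$ has the reduction property. Two disjoint $\Pi^0_\xi$ sets can be separated by a $\Delta^0_\xi$ set, while some two disjoint $\Sigma^0_\xi$ subsets of $2^\omega$ cannot. By Wadge's theorem, every subset of $2^\omega$ in $\Sigma^0_\xi\setminus\Pi^0_\xi$ is $\Sigma^0_\xi$-complete.

\subsection{Literature results}

The basic properties of the rank are collected in the next statement.

\begin{theorem}[Debs and Saint Raymond]\label{thm:DSR}
Let $\I$ be an analytic ideal on $\omega$. Then the following hold:
\begin{enumerate}
\item\label{it:limits} If $\rk(\I)=\alpha$ and $X$ is a zero-dimensional Polish space, then the $\I$-limits of sequences of continuous real functions on $X$ are exactly the $\Sigma^0_{1+\alpha}$-measurable real functions;
\item\label{it:finn} For each integer $n\ge1$, the ideal $\Fin^n$ is $\Sigma^0_{2n}$ and has rank $n$;
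\item\label{it:pi4} If $\I$ is $\Pi^0_4$, then $\rk(\I)=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item \ref{it:limits} is the main theorem of \cite{DSR}. For the other two, see \cite[Section 6 and Theorem 9.1]{DSR}.
\end{proof}

Thus each unit of rank costs two Borel levels in the standard examples, and this cost is unavoidable for rank $2$. Debs and Saint Raymond conjectured in \cite{DSR} that every analytic ideal of rank at least $n$ contains an isomorphic copy of $\Fin^n$, and similarly for infinite ranks. By another theorem of theirs, quoted in \cite[Section 1]{KwelaInd}, an ideal containing such a copy is never $\Pi^0_{2n}$. As Kwela points out there, the conjecture would therefore bound the complexity of an ideal from below in terms of its rank:
\begin{equation}\label{eq:doubling}
\text{no ideal of rank $n$ is }\Pi^0_{2n}.
\end{equation}
Statement \eqref{eq:doubling} is true for $n=1$ and $n=2$. Kwela refuted the conjecture for rank $\omega$ in \cite{KwelaInd} and for rank $3$ in \cite{KwelaConj}. This removed the expected proof of \eqref{eq:doubling}. To our knowledge, \eqref{eq:doubling} itself has remained undecided for every $n\ge3$, and no ideal of rank $n$ simpler than $\Sigma^0_{2n}$ was known. At rank $\omega$ the doubling is invisible: the inductive limit $\Fin_\omega$ of \cite{DSR} is $\Sigma^0_\omega$, cf.\ \cite{Hu}.

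The rank of Fubini sums was known only up to one unit.

\begin{theorem}[Debs and Saint Raymond]\label{thm:oldFubini}
Let $\I,\J_0,\J_1,\ldots$ be analytic ideals such that $\rk(\I)=\alpha$ and $\{n:\rk(\J_n)=\beta\}\in\I^\star$. Then
$$
\beta+\alpha\le\rk\Big(\sum\nolimits_\I\J_n\Big)\le\beta+1+\alpha.
$$
\end{theorem}
\begin{proof}
See \cite[Proposition 4.4]{DSR}, and also \cite{KR}.
\end{proof}

The two estimates differ whenever $\alpha$ is finite. Kwela and Rec{\l}aw \cite{KR} found the exact value when $\I$ is a Borel ideal of rank $1$.

Finally, we recall how the complexity of a set of branches passes to an ideal.

\begin{theorem}\label{thm:branch}
Let $\xi\ge3$ and let $P\subseteq2^\omega$ belong to $\Sigma^0_\xi\setminus\Pi^0_\xi$. Then the ideal on $2^{<\omega}$ generated by the finite sets and the branches $\{x\restriction n:n\in\omega\}$, for $x\in P$, belongs to $\Sigma^0_\xi\setminus\Pi^0_\xi$.
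\end{theorem}
\begin{proof}
See \cite[Exercise 23.4]{Kechris} and \cite[Section 10.4]{FKL}.
\end{proof}

\subsection{Plan of the paper}

Our method has a parallel in the work of Filip\'ow, Kwela, and Leonetti \cite{FKL} on ideal limit points. They reduce questions about the sets which an ideal can realize to one combinatorial object: a Cantor scheme of positive sets, together with the set of its branches along which the ideal degenerates. They also use Theorem \ref{thm:branch} to prescribe the complexity of an ideal through a set of branches.

We prescribe sets of branches for the pair $(\I,\I^\star)$. In their schemes the sets on one level are disjoint. That does not suit our problem, since a filter cannot contain two almost disjoint sets. We make the sets on one level stochastically independent instead. Then each branch can be sent to the ideal or to the filter, regardless of the others. The main point is that the resulting ideal is no more complicated than the prescribed sets of branches, from the fourth Borel level on.

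Section \ref{sec:prelim} contains the preliminaries, including the lower bounds on complexity, which follow from Theorem \ref{thm:DSR}. The remaining sections are organized as follows:
\begin{enumerate}
\item In Section \ref{sec:schemes} we introduce independent schemes. We prove that, for $\xi\ge4$, any two disjoint $\Sigma^0_\xi$ sets are the two sets of branches of some $\Sigma^0_\xi$ ideal.
\item In Section \ref{sec:sigma} we show that a $\Sigma^0_\xi$ ideal of rank $\alpha\ge1$ exists exactly when $1+\alpha\le\xi$ and $(\alpha,\xi)\neq(2,3)$.
\item In Section \ref{sec:pi} we show that a $\Pi^0_\xi$ ideal of rank $\alpha\ge1$ exists exactly when $1+\alpha<\xi$ and $(\alpha,\xi)\neq(2,4)$.
\item In Section \ref{sec:fubini} we prove that the lower estimate in Theorem \ref{thm:oldFubini} is always the true value.
\end{enumerate}
Section \ref{sec:applications} contains some consequences, among them the failure of \eqref{eq:doubling} for all $n\ge3$, and two questions.

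\section{Preliminaries}\label{sec:prelim}

\subsection{Represented pairs}

Let $P_0,P_1\subseteq2^\omega$ be disjoint. We say that an ideal $\I$ on $\Omega$ \emph{represents} $(P_0,P_1)$ if there is a continuous $h:2^\omega\to\cP(\Omega)$ with $h[P_0]\subseteq\I$ and $h[P_1]\subseteq\I^\star$. The next result is essentially a reformulation of Theorem \ref{thm:DSR}\ref{it:limits}.

\begin{proposition}\label{prop:represent}
Let $\I$ be an analytic ideal on $\omega$ and let $\alpha\ge1$. Then the following are equivalent:
\begin{enumerate}
\item\label{it:r1} $\rk(\I)\ge\alpha$;
\item\label{it:r2} $\I$ represents $(2^\omega\setminus E,E)$ for every $\Delta^0_{1+\alpha}$ set $E\subseteq2^\omega$;
\item\label{it:r3} $\I$ represents every pair of disjoint $\Sigma^0_{1+\alpha}$ subsets of $2^\omega$;
\item\label{it:r4} No $\Delta^0_{1+\alpha}$ set separates $\I$ from $\I^\star$.
\end{enumerate}
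\end{proposition}
\begin{proof}
\ref{it:r1} $\implies$ \ref{it:r2}. By Theorem \ref{thm:DSR}\ref{it:limits}, the characteristic function of $E$ is the $\I$-limit of continuous functions $f_n$. Choose clopen sets $V_n$ with $\{f_n\ge2/3\}\subseteq V_n\subseteq\{f_n>1/3\}$. Then $h(x)=\{n:x\in V_n\}$ is as required.

\ref{it:r2} $\implies$ \ref{it:r3}. Write the two sets as $P_0=\bigcup_iE_{2i}$ and $P_1=\bigcup_iE_{2i+1}$, where each $E_i$ is $\Delta^0_{1+\alpha}$. Let $h_i$ witness that $\I$ represents $(2^\omega\setminus E_i,E_i)$. Define $h(x)$ as the set of all $n$ such that $\{i\le n:n\in h_i(x)\}$ is nonempty and has odd minimum. The map $h$ is continuous.

Fix $x\in P_0\cup P_1$ and let $i$ be least with $x\in E_i$. Then
$$
G=\{n\in h_i(x):n\ge i\}\setminus\bigcup\nolimits_{j<i}h_j(x)\in\I^\star,
$$
and the minimum above equals $i$ for every $n\in G$. If $x\in P_0$, then $i$ is even and $h(x)\cap G=\emptyset$. If $x\in P_1$, then $i$ is odd and $G\subseteq h(x)$.

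\ref{it:r3} $\implies$ \ref{it:r4}. Otherwise, by taking preimages, any two disjoint $\Sigma^0_{1+\alpha}$ subsets of $2^\omega$ could be separated by a $\Delta^0_{1+\alpha}$ set.

\ref{it:r4} $\implies$ \ref{it:r1}. It suffices to note that $\Sigma^0_{1+\gamma}\subseteq\Delta^0_{1+\alpha}$ for $\gamma<\alpha$.
\end{proof}

\begin{corollary}\label{cor:lower}
Let $\I$ be an analytic ideal of rank $\alpha$ and let $\xi\ge2$. Then the following hold:
\begin{enumerate}
\item\label{it:l1} If $\I$ is $\Sigma^0_\xi$, then $1+\alpha\le\xi$ and $(\alpha,\xi)\ne(2,3)$;
\item\label{it:l2} If $\I$ is $\Pi^0_\xi$, then $1+\alpha<\xi$ and $(\alpha,\xi)\neq(2,4)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The two exceptional pairs are excluded by Theorem \ref{thm:DSR}\ref{it:pi4}. The inequality in \ref{it:l1} holds because $\I$ separates itself from $\I^\star$. In \ref{it:l2}, the disjoint $\Pi^0_\xi$ sets $\I$ and $\I^\star$ are separated by a $\Delta^0_\xi$ set. Hence $\xi>1+\alpha$ by Proposition \ref{prop:represent}.
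\end{proof}

\subsection{Direct sums}

Let $1\le N\le\omega$ and let $\I_n$, for $n<N$, be ideals on $\omega$. Their \emph{direct sum} is the ideal
$$
\bigoplus\nolimits_{n<N}\I_n=\{S\subseteq N\times\omega:S_{(n)}\in\I_n\text{ for all }n<N\}.
$$
Its dual filter consists of the sets $S$ with $S_{(n)}\in\I_n^\star$ for all $n<N$.

\begin{proposition}\label{prop:sums}
Let $\I$ be the direct sum of analytic ideals $\I_n$, $n<N$. Then the following hold:
\begin{enumerate}
\item\label{it:s1} $\rk(\I)=\min_n\rk(\I_n)$;
\item\label{it:s2} If $N=\omega$, the ordinals $\xi_n\ge2$ are nondecreasing, and $\I_n\in\Sigma^0_{\xi_n}\setminus\Pi^0_{\xi_n}$ for all $n$, then $\I\in\Pi^0_\xi\setminus\Sigma^0_\xi$ for $\xi=\sup_n(\xi_n+1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Given continuous maps $h_n:2^\omega\to\cP(\omega)$, their \emph{join} $h(x)=\bigcup_n\{n\}\times h_n(x)$ is continuous.

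\ref{it:s1} If $D$ separates $\I_n$ from $\I_n^\star$, then $\{S:S_{(n)}\in D\}$ separates $\I$ from $\I^\star$. So $\rk(\I)\le\rk(\I_n)$ for each $n$. By taking joins, a pair represented by every $\I_n$ is represented by $\I$. The reverse inequality now follows from Proposition \ref{prop:represent}.

\ref{it:s2} Clearly $\I$ is $\Pi^0_\xi$. Pick $G\subseteq2^\omega$ in $\Pi^0_\xi\setminus\Sigma^0_\xi$ and write $G=\bigcap_nG_n$ with $G_n\in\Sigma^0_{\xi_n}$; some $G_n$ may equal $2^\omega$. By Wadge's theorem there are continuous $h_n$ with $G_n=h_n^{-1}[\I_n]$. Their join $h$ satisfies $G=h^{-1}[\I]$, so $\I$ is not $\Sigma^0_\xi$.
\end{proof}

\subsection{Isolated points of compact sections}

Composing with a Borel selector usually raises the Borel class of a set. The following standard observation will let us avoid this loss.

\begin{lemma}\label{lem:selectors}
Let $X$ and $Y$ be compact metrizable spaces, with $Y$ zero-dimensional, and let $T\subseteq X\times Y$ be closed. Then there is a countable family $\mathcal{G}$ of continuous $Y$-valued maps, each defined on a $G_\delta$ subset of $X$, with the following property. Whenever $y$ is an isolated point of $T_x$, some $g\in\mathcal{G}$ is defined at $x$ and satisfies $g(x)=y$.
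\end{lemma}
\begin{proof}
For closed $H\subseteq Y$, the set $\widehat{H}=\{x:T_x\cap H\ne\emptyset\}$ is closed by compactness. For each of the countably many clopen sets $U\subseteq Y$, put
$$
D_U=\{x:|T_x\cap U|=1\}=\widehat{U}\setminus\bigcup\nolimits_{V\text{ clopen}}\big(\widehat{U\cap V}\cap\widehat{U\setminus V}\big).
$$
This is a $G_\delta$ set. For $x\in D_U$, let $g_U(x)$ be the only point of $T_x\cap U$. If $H$ is closed, then $g_U^{-1}[H]=D_U\cap\widehat{U\cap H}$, so $g_U$ is continuous. Let $\mathcal{G}$ consist of the maps $g_U$.
\end{proof}

\section{Independent schemes}\label{sec:schemes}

For $n\ge1$, let $W_n=\{j\in\omega:2^n\le j<2^{n+1}\}$ and define the probability measure $\mu_n(S)=2^{-n}|S\cap W_n|$ on $\omega$. Recall that $S\in\Z$ if and only if $\lim_n\mu_n(S)=0$. Put also $L_\ell=\{n\in\omega:2^\ell\le n<2^{\ell+1}\}$ for $\ell\in\omega$.

\begin{definition}\label{def:scheme}
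A family $\cA=\{A_s:s\in2^{<\omega}\}$ of subsets of $\omega$ is an \emph{independent scheme} if the following hold for every $\ell\in\omega$:
\begin{enumerate}
\item $A_s\subseteq\bigcup_{n\in L_\ell}W_n$ for all $s\in2^\ell$;
\item For each $n\in L_\ell$, the sets $A_s$, $s\in2^\ell$, are mutually independent events of probability $1/2$ with respect to $\mu_n$.
\end{enumerate}
\end{definition}

\begin{example}
For $s\in2^\ell$, let $c(s)=\sum_{i<\ell}s_i2^i$. Define $A_s$ as the set of all $j\in\bigcup_{n\in L_\ell}W_n$ whose binary expansion contains the term $2^{c(s)}$. If $n\in L_\ell$, the numbers $c(s)$, for $s\in2^\ell$, are distinct and smaller than $n$. The $n$ lowest binary digits are independent and uniformly distributed under $\mu_n$. Hence we obtain an independent scheme.
\end{example}

From now on an independent scheme $\cA$ is fixed. To each branch $x\in2^\omega$ we attach the sets
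$$
A^1_x=\bigcup\nolimits_{\ell\in\omega}A_{x\restriction\ell}\quad\text{ and }\quad A_x^0=\omega\setminus A^1_x.
$$
For $k\in\omega$, $\bx=(x_0,\ldots,x_{k-1})\in(2^\omega)^k$, and $e\in2^k$, we define the \emph{cell}
$$
C(\bx,e)=\bigcap\nolimits_{i<k}A^{e_i}_{x_i},
$$
which equals $\omega$ if $k=0$.

\begin{lemma}\label{lem:basic}
The following hold:
\begin{enumerate}
\item\label{it:b1} For each $e\in2^k$, the map $\bx\mapsto C(\bx,e)$ is continuous;
\item\label{it:b2} If $x_0,\ldots,x_{k-1}$ are distinct, then for all large $n$ the sets $A^1_{x_0},\ldots,A^1_{x_{k-1}}$ are mutually independent events of probability $1/2$ with respect to $\mu_n$. In particular, $C(\bx,e)\notin\Z$ for every $e\in2^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $n\in L_\ell$, then $A^1_x\cap W_n=A_{x\restriction\ell}\cap W_n$. This gives \ref{it:b1}. It also gives \ref{it:b2}, because the sequences $x_i\restriction\ell$ are distinct for large $\ell$.
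\end{proof}

The next definition is modelled on the sets of branches $B_\I(\cA)$ of \cite[Section 4]{FKL}.

\begin{definition}\label{def:branches}
Given an ideal $\I$ on $\omega$, put
$$
B^0_\I(\cA)=\{x\in2^\omega:A^1_x\in\I\}\quad\text{ and }\quad B^1_\I(\cA)=\{x\in2^\omega:A^1_x\in\I^\star\}.
$$
\end{definition}

In other words, $x\in B^i_\I(\cA)$ if and only if $A^i_x\in\I^\star$. The map $x\mapsto A^1_x$ witnesses that $\I$ represents the pair $(B^0_\I(\cA),B^1_\I(\cA))$. We now prescribe this pair.

\begin{definition}\label{def:ideal}
Let $P_0,P_1\subseteq2^\omega$ be disjoint. For $e\in2^k$, write $P[e]=P_{e_0}\times\cdots\times P_{e_{k-1}}$. A cell is \emph{admissible} if it has the form $C(\bx,e)$ with $\bx\in P[e]$. We put
$$
\I(P_0,P_1)=\{S\subseteq\omega:S\cap C\in\Z\text{ for some admissible cell }C\}.
$$
\end{definition}

Ideals built from a perfect independent family by declaring its infinite intersections small go back to Posp\'{\i}\v{s}il. Their complexity was studied by Guzm\'an and Hru\v{s}\'ak \cite{GH}. Here the sets of density zero take over the role of those intersections.

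\begin{lemma}\label{lem:ideal}
Let $P_0,P_1\subseteq2^\omega$ be disjoint. Then $\I=\I(P_0,P_1)$ is an ideal containing $\Z$, and $B^i_\I(\cA)=P_i$ for $i=0,1$.
\end{lemma}
\begin{proof}
The set $\omega$ is an admissible cell, and so is the intersection of two admissible cells. Hence $\I$ contains $\Z$ and is closed under subsets and finite unions. If $\bx\in P[e]$ and $x_i=x_j$, then $e_i=e_j$, because $P_0\cap P_1=\emptyset$. So every admissible cell can be written with distinct points. By Lemma \ref{lem:basic}\ref{it:b2}, it is not in $\Z$. Thus $\omega\notin\I$.

If $x\in P_i$, then $A^i_x$ is an admissible cell disjoint from $A_x^{1-i}$, so $A^i_x\in\I^\star$. Suppose that $x\notin P_i$, and let $C=C(\bx,e)$, where $\bx\in P[e]$ has distinct entries. If $x=x_j$ for some $j$, then $e_j=1-i$ and $A^{1-i}_x\cap C=C$. Otherwise $A^{1-i}_x\cap C$ is a cell with distinct points. In both cases $A^{1-i}_x\cap C\notin\Z$. Therefore $A_x^{1-i}\notin\I$, that is, $A^i_x\notin\I^\star$.
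\end{proof}

Definition \ref{def:ideal} quantifies over branches, so at first sight it only yields an analytic ideal when $P_0$ and $P_1$ are Borel. The main result of this section says that the quantifier costs nothing.

\begin{theorem}\label{thm:main}
Let $P_0,P_1\subseteq2^\omega$ be disjoint and let $\xi\ge4$. Then the following are equivalent:
\begin{enumerate}
\item\label{it:m1} $P_0$ and $P_1$ are $\Sigma^0_\xi$;
\item\label{it:m2} The ideal $\I(P_0,P_1)$ is $\Sigma^0_\xi$;
\item\label{it:m3} Some $\Sigma^0_\xi$ ideal $\I$ satisfies $B^0_\I(\cA)=P_0$ and $B^1_\I(\cA)=P_1$.
\end{enumerate}
\end{theorem}

The proof rests on one lemma, which shows that a minimal cell on which a set has density zero can be recovered from that set. For $k\ge1$, $e\in2^k$, and integers $p,m\ge1$, let
$$
T^{e,p,m}=\{(S,\bx)\in\cP(\omega)\times(2^\omega)^k:\mu_n(S\cap C(\bx,e))\le2^{-p}\text{ for all }n\ge m\}.
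$$
This set is closed by Lemma \ref{lem:basic}\ref{it:b1}.

\begin{lemma}\label{lem:isolated}
Let $S\subseteq\omega$, $k\ge1$, $e\in2^k$, and let $\bx\in(2^\omega)^k$ have distinct entries. For $R\subseteq k$, put $C_R=\bigcap_{i\in R}A^{e_i}_{x_i}$, with $C_\emptyset=\omega$. Suppose that
$$
S\cap C(\bx,e)\in\Z\quad\text{ and }\quad S\cap C_R\notin\Z\ \text{ for all }R\subsetneq k.
$$
Then $\bx$ is an isolated point of the section $(T^{e,p,m})_S$ for some $p$ and $m$.
\end{lemma}
\begin{proof}
Choose $\delta>0$ such that
\begin{equation}\label{eq:delta}
\limsup\nolimits_n\mu_n(S\cap C_R)>\delta\quad\text{ for all }R\subsetneq k.
\end{equation}
Next choose $N$ with $(1-2^{-k})^N<\delta/2$, and then $p$ with $N2^{-p}<\delta/2$. Since $S\cap C(\bx,e)\in\Z$, there is $m$ with $\bx\in(T^{e,p,m})_S$.

Suppose that $\bx$ is the limit of a sequence of points $\bx^j\in(T^{e,p,m})_S\setminus\{\bx\}$. We thin out this sequence in three steps.
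\begin{enumerate}[label={\rm (\alph*)}]
\item We may assume that $R=\{i<k:x^j_i=x_i\}$ does not depend on $j$. Note that $R\neq k$.
\item The points $x_i$ are distinct, so they have pairwise disjoint neighborhoods $U_i$. We may assume that $x^j_i\in U_i$ for all $i$ and $j$.
\item For $i\notin R$, the sequence $(x^j_i)_j$ converges to $x_i$ and never equals $x_i$. So we may assume that it is injective.
\end{enumerate}
Now the points $x^j_i$, for $i\in k\setminus R$ and $j<N$, are pairwise distinct. Put
$$
E_j=\bigcap\nolimits_{i\in k\setminus R}A^{e_i}_{x^j_i},\quad\text{ so that }\quad C(\bx^j,e)=C_R\cap E_j.
$$
By Lemma \ref{lem:basic}\ref{it:b2}, for all large $n$ the events $E_0,\ldots,E_{N-1}$ are independent with respect to $\mu_n$, and each has probability at least $2^{-k}$. Hence, for all large $n$,
\begin{align*}
\mu_n(S\cap C_R)&\le\sum_{j<N}\mu_n(S\cap C(\bx^j,e))+\mu_n\Big(\omega\setminus\bigcup_{j<N}E_j\Big)\\
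&\le N2^{-p}+(1-2^{-k})^N<\delta.
\end{align*}
This contradicts \eqref{eq:delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\ref{it:m1} $\implies$ \ref{it:m2}. Fix $k\ge1$ and $e\in2^k$. Apply Lemma \ref{lem:selectors} to each of the closed sets $T^{e,p,m}$, and let $\mathcal{G}_e$ be the union over $p$ and $m$ of the resulting families. So $\mathcal{G}_e$ is a countable family of continuous maps from $G_\delta$ subsets of $\cP(\omega)$ into $(2^\omega)^k$. For $g\in\mathcal{G}_e$, put
$$
H_{e,g}=\{S\in\operatorname{dom}(g):g(S)\in P[e]\text{ and }S\cap C(g(S),e)\in\Z\}.
$$
The maps $g$ and $S\mapsto S\cap C(g(S),e)$ are continuous on $\operatorname{dom}(g)$. The set $P[e]$ is $\Sigma^0_\xi$, and $\Z\in\Pi^0_3\subseteq\Sigma^0_\xi$. Thus $H_{e,g}$ is $\Sigma^0_\xi$ relative to a $G_\delta$ set, hence it is $\Sigma^0_\xi$. It remains to show that
\begin{equation}\label{eq:formula}
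\I(P_0,P_1)=\Z\cup\bigcup_{k\ge1}\,\bigcup_{e\in2^k}\,\bigcup_{g\in\mathcal{G}_e}H_{e,g}.
\end{equation}

If $S\in H_{e,g}$, then the admissible cell $C(g(S),e)$ witnesses that $S\in\I(P_0,P_1)$. This proves one inclusion.

Conversely, let $S\in\I(P_0,P_1)\setminus\Z$. Choose $e\in2^k$ and $\bx\in P[e]$ with $S\cap C(\bx,e)\in\Z$ and with $k$ as small as possible. Then $k\ge1$. The entries of $\bx$ are distinct, since a repeated entry could be deleted. Deleting any entries leaves an admissible cell, so minimality of $k$ also gives the last hypothesis of Lemma \ref{lem:isolated}. Therefore $\bx$ is an isolated point of some $(T^{e,p,m})_S$. By Lemma \ref{lem:selectors}, we have $\bx=g(S)$ for some $g\in\mathcal{G}_e$, and then $S\in H_{e,g}$.

\ref{it:m2} $\implies$ \ref{it:m3}. This follows from Lemma \ref{lem:ideal}.

\ref{it:m3} $\implies$ \ref{it:m1}. The sets $P_0$ and $P_1$ are the preimages of $\I$ and $\I^\star$ under the continuous map $x\mapsto A^1_x$.
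\end{proof}

\begin{remark}
The hypothesis $\xi\ge4$ cannot be replaced by $\xi\ge3$, whichever ideal is used in item \ref{it:m3}. Indeed, let $P_0$ be a $\Pi^0_2$ set which is not $\Sigma^0_2$, and let $P_1$ be its complement. A Borel ideal representing $(P_0,P_1)$ has rank at least $2$. By Theorem \ref{thm:DSR}\ref{it:pi4}, it is not $\Sigma^0_3$.
\end{remark}

\section{Case: Additive classes}\label{sec:sigma}

We can now determine the ranks of $\Sigma^0_\xi$ ideals.

\begin{theorem}\label{thm:sigma}
Let $\alpha\ge1$ and $\xi\ge2$. Then the following are equivalent:
\begin{enumerate}
\item\label{it:a1} There is a $\Sigma^0_\xi$ ideal of rank $\alpha$;
\item\label{it:a2} There is an ideal of rank $\alpha$ in $\Sigma^0_\xi\setminus\Pi^0_\xi$;
\item\label{it:a3} $1+\alpha\le\xi$ and $(\alpha,\xi)\ne(2,3)$.
\end{enumerate}
\end{theorem}

We treat the extremal case $\xi=1+\alpha$ first.

\begin{proposition}\label{prop:extremal}
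For every $\alpha\ge3$, there is an ideal $\K_\alpha\supseteq\Z$ of rank $\alpha$ which belongs to $\Sigma^0_{1+\alpha}\setminus\Pi^0_{1+\alpha}$.
\end{proposition}
\begin{proof}
Choose disjoint $\Sigma^0_{1+\alpha}$ sets $P_0,P_1\subseteq2^\omega$ which cannot be separated by a $\Delta^0_{1+\alpha}$ set, and let $\K_\alpha=\I(P_0,P_1)$. Since $1+\alpha\ge4$, Theorem \ref{thm:main} shows that $\K_\alpha$ is $\Sigma^0_{1+\alpha}$. In particular, $\rk(\K_\alpha)\le\alpha$.

By Lemma \ref{lem:ideal}, the ideal $\K_\alpha$ represents $(P_0,P_1)$. So no $\Delta^0_{1+\alpha}$ set separates $\K_\alpha$ from $\K_\alpha^\star$. It follows that $\rk(\K_\alpha)\ge\alpha$, and that $\K_\alpha$ is not $\Pi^0_{1+\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sigma}]
\ref{it:a2} $\implies$ \ref{it:a1} is trivial, and \ref{it:a1} $\implies$ \ref{it:a3} is Corollary \ref{cor:lower}\ref{it:l1}.

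\ref{it:a3} $\implies$ \ref{it:a2}. If $\xi\le3$, then $\alpha=1$. For $\xi=2$ take $\Fin$, and for $\xi=3$ take an ideal given by Theorem \ref{thm:branch}. Both have rank $1$ by Theorem \ref{thm:DSR}\ref{it:pi4}.

Suppose that $\xi\ge4$ and write $\xi=1+\gamma$. Then $\gamma\ge3$ and $\alpha\le\gamma$. Extend the notation of Proposition \ref{prop:extremal} by letting $\K_1=\Fin$ and letting $\K_2$ be a copy of $\Fin^2$ on $\omega$. In all cases $\K_\alpha$ is a $\Sigma^0_\xi$ ideal of rank $\alpha$. The direct sum $\I$ of $\K_\alpha$ and $\K_\gamma$ is therefore $\Sigma^0_\xi$, and it has rank $\alpha$ by Proposition \ref{prop:sums}\ref{it:s1}. It is not $\Pi^0_\xi$, because $\K_\gamma$ is the preimage of $\I$ under the continuous map $S\mapsto\{1\}\times S$.
\end{proof}

\section{Case: Multiplicative classes}\label{sec:pi}

The multiplicative and the ambiguous classes admit the same ranks.

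\begin{theorem}\label{thm:pi}
Let $\alpha\ge1$ and $\xi\ge2$. Then the following are equivalent:
\begin{enumerate}
\item\label{it:p1} There is a $\Pi^0_\xi$ ideal of rank $\alpha$;
\item\label{it:p2} There is an ideal of rank $\alpha$ in $\Pi^0_\xi\setminus\Sigma^0_\xi$;
\item\label{it:p3} There is a $\Delta^0_\xi$ ideal of rank $\alpha$;
\item\label{it:p4} $1+\alpha<\xi$ and $(\alpha,\xi)\neq(2,4)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each of \ref{it:p2} and \ref{it:p3} implies \ref{it:p1}, and \ref{it:p1} $\implies$ \ref{it:p4} is Corollary \ref{cor:lower}\ref{it:l2}.

Assume \ref{it:p4}. Put $\xi_0=4$ if $\alpha=2$, and $\xi_0=1+\alpha$ otherwise. Then $\xi_0<\xi$. Extend $\xi_0$ to a nondecreasing sequence $(\xi_n)$ with $\sup_n(\xi_n+1)=\xi$. By Theorem \ref{thm:sigma}, there are ideals $\I_n\in\Sigma^0_{\xi_n}\setminus\Pi^0_{\xi_n}$ of rank $\alpha$. The ideal $\I_0$ witnesses \ref{it:p3}. By Proposition \ref{prop:sums}, the direct sum $\bigoplus_n\I_n$ witnesses \ref{it:p2}.
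\end{proof}

Table \ref{tab:ranks} summarizes Theorems \ref{thm:sigma} and \ref{thm:pi}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
Borel class of the ideal & Ranks which occur\\ \hline
$\Sigma^0_2$, $\Sigma^0_3$, $\Pi^0_3$, $\Pi^0_4$ & $1$\\
$\Sigma^0_4$, $\Pi^0_5$ & $1,2,3$\\
$\Sigma^0_n$, $\Pi^0_{n+1}$, for $4\le n<\omega$ & $1,2,\ldots,n-1$\\
$\Sigma^0_\xi$, for $\xi\ge\omega$ & all $\alpha$ with $1\le\alpha\le\xi$\\
$\Pi^0_\xi$, for $\xi\ge\omega$ & all $\alpha$ with $1\le\alpha<\xi$
\end{tabular}
\medskip
\caption{Borel classes and separation ranks of ideals.}\label{tab:ranks}
\end{table}

\section{Case: Fubini sums}\label{sec:fubini}

We turn to the gap in Theorem \ref{thm:oldFubini}. This section does not use independent schemes.

\begin{theorem}\label{thm:fubini}
Let $\I$ be an analytic ideal on $\omega$ of rank $\alpha$, and let $\J_0,\J_1,\ldots$ be analytic ideals on $\Omega$. Then the following hold:
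\begin{enumerate}
\item\label{it:f1} If $\{n:\rk(\J_n)\le\beta\}\in\I^\star$, then $\rk(\lim_\I\J_n)\le\beta+\alpha$;
\item\label{it:f2} If $\{n:\rk(\J_n)=\beta\}\in\I^\star$, then $\rk(\sum_\I\J_n)=\beta+\alpha$.
\end{enumerate}
\end{theorem}

The extra unit in Theorem \ref{thm:oldFubini} has the following source. A set $S$ need not belong to $\J_n\cup\J_n^\star$ for every $n$, so it determines only a partial binary sequence. Filling the gaps with a default value may raise the class. We fill them in a way which depends on the set separating $\I$ from $\I^\star$. The greedy selection below is the one used by Saint Raymond \cite{SR} for Borel sets in quotients of compact spaces; see also \cite[Exercise 24.20]{Kechris}.

\begin{lemma}\label{lem:completion}
Let $X$ be a metrizable space and let $\alpha,\beta\ge1$. For each $n$, let $U^0_n$ and $U^1_n$ be disjoint $\Sigma^0_{1+\beta}$ subsets of $X$. Let $D\subseteq2^\omega$ be $\Sigma^0_{1+\alpha}$. Then there is a map $\sigma:X\to2^\omega$ such that:
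\begin{enumerate}
\item\label{it:c1} $\sigma(x)_n=i$ whenever $x\in U^i_n$;
\item\label{it:c2} $\sigma^{-1}[D]$ is $\Sigma^0_{1+\beta+\alpha}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in X$, let $R(x)$ be the set of all $y\in2^\omega$ such that $y_n=i$ whenever $x\in U^i_n$. It is compact and nonempty. For closed $F\subseteq2^\omega$, put
$$
M(F)=\{x\in X:R(x)\cap F\ne\emptyset\}.
$$
By compactness, $x\notin M(F)$ if and only if there is a finite partial function $t$ from $\omega$ to $2$ such that no element of $F$ extends $t$ and $x\in U_n^{t(n)}$ for all $n\in\operatorname{dom}(t)$. Hence $M(F)$ is $\Pi^0_{1+\beta}$.

Given closed sets $F_0,F_1,\ldots\subseteq2^\omega$, define classes $\mathcal{S}_\gamma$ for $\gamma\ge1$ by recursion. A member of $\mathcal{S}_\gamma$ is a countable union of sets, each of which is some $F_j$ or the complement of a member of some $\mathcal{S}_{\gamma'}$ with $1\le\gamma'<\gamma$. Only countably many closed sets occur in a construction of $D$. So we can choose the $F_j$ in such a way that $D\in\mathcal{S}_\alpha$.

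Put $R_0(x)=R(x)$ and
$$
R_{j+1}(x)=\begin{cases}R_j(x)\cap F_j&\text{if this set is nonempty},\\ R_j(x)&\text{otherwise}.\end{cases}
$$
These are decreasing nonempty compact sets. Pick $\sigma(x)\in\bigcap_jR_j(x)$. Then \ref{it:c1} holds. Moreover, $\sigma(x)\in F_j$ if and only if $R_j(x)\cap F_j\neq\emptyset$, and
$$
R_j(x)=R(x)\cap\bigcap\{F_{j'}:j'<j\text{ and }\sigma(x)\in F_{j'}\}.
$$
By induction on $j$, the set $\sigma^{-1}[F_j]$ is thus a Boolean combination of the finitely many sets $M(\bigcap_{j'\in H}F_{j'})$, where $\emptyset\ne H\subseteq j+1$. In particular, it is $\Delta^0_{1+\beta+1}$.

It follows that $\sigma^{-1}[E]$ is $\Sigma^0_{1+\beta+1}$ for every $E\in\mathcal{S}_1$. By induction on $\gamma$, the set $\sigma^{-1}[E]$ is $\Sigma^0_{1+\beta+\gamma}$ for every $E\in\mathcal{S}_\gamma$. Taking $\gamma=\alpha$ gives \ref{it:c2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fubini}]
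\ref{it:f1} Put $\J=\lim_\I\J_n$ and $G=\{n:\rk(\J_n)\le\beta\}$. Since $G\ne\emptyset$, we have $\beta\ge1$. For $n\in G$, pick a $\Sigma^0_{1+\beta}$ set $V^0_n$ separating $\J_n$ from $\J_n^\star$. Then $V^1_n=\{\Omega\setminus S:S\in V^0_n\}$ separates $\J_n^\star$ from $\J_n$. By the reduction property, there are disjoint $\Sigma^0_{1+\beta}$ sets $U^i_n\subseteq V^i_n$ with $U^0_n\cup U^1_n=V^0_n\cup V^1_n$. Necessarily $\J_n\subseteq U^0_n$ and $\J^\star_n\subseteq U^1_n$. For $n\notin G$, put $U^0_n=U^1_n=\emptyset$.

Let $D$ be a $\Sigma^0_{1+\alpha}$ set separating $\I$ from $\I^\star$, and let $\sigma:\cP(\Omega)\to\cP(\omega)$ be given by Lemma \ref{lem:completion}. If $S\in\J$, then
$$
\sigma(S)\subseteq(\omega\setminus G)\cup\{n:S\notin\J_n\}\in\I.
$$
If $S\in\J^\star$, then
$$
\omega\setminus\sigma(S)\subseteq(\omega\setminus G)\cup\{n:S\notin\J^\star_n\}\in\I.
$$
So the $\Sigma^0_{1+\beta+\alpha}$ set $\sigma^{-1}[D]$ separates $\J$ from $\J^\star$.

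\ref{it:f2} The Fubini sum is the limit along $\I$ of the ideals $\J_n'=\{S\subseteq\omega\times\Omega:S_{(n)}\in\J_n\}$, and $\rk(\J_n')\le\rk(\J_n)$. By \ref{it:f1}, its rank is at most $\beta+\alpha$. The reverse inequality is part of Theorem \ref{thm:oldFubini}.
\end{proof}

Equality need not hold in item \ref{it:f1}: by \cite{KR}, a limit can have rank $1$ while $\I$ and the $\J_n$ have large ranks.

\section{Applications and Open Questions}\label{sec:applications}

\subsection{Limits of continuous functions}

We return to the question with which we began.

\begin{corollary}\label{cor:baire}
Let $n\ge3$ be an integer. Then the following hold:
\begin{enumerate}
\item\label{it:z1} There is a $\Sigma^0_{n+1}$ ideal $\I\supseteq\Z$ such that, on every zero-dimensional Polish space, the $\I$-limits of continuous real functions are exactly the functions of Baire class $n$;
\item\label{it:z2} No $\Pi^0_{n+1}$ ideal has this property;
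\item\label{it:z3} Statement \eqref{eq:doubling} is false for $n$.
\end{enumerate}
\end{corollary}
\begin{proof}
The real functions of Baire class $n$ are the $\Sigma^0_{n+1}$-measurable ones. By Theorem \ref{thm:DSR}\ref{it:limits}, an analytic ideal has the property in \ref{it:z1} if and only if its rank is $n$. So $\K_n$ witnesses \ref{it:z1}, and \ref{it:z2} follows from Corollary \ref{cor:lower}\ref{it:l2}. Since $n+1<2n$, the ideal $\K_n$ is $\Pi^0_{2n}$, which gives \ref{it:z3}.
\end{proof}

\begin{corollary}
For all analytic ideals $\I$ and $\J$, we have $\rk(\I\otimes\J)=\rk(\J)+\rk(\I)$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:fubini}\ref{it:f2} to a constant sequence.
\end{proof}

\subsection{Inseparable pairs}

Miller \cite{Miller} considered an ideal and its dual filter as a natural source of inseparable pairs. His examples include $\Fin$ at the level $\Sigma^0_2$ and a filter of Louveau at the level $\Pi^1_1$. Such examples exist at all Borel levels from the second on, with one exception.

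\begin{corollary}
Let $\xi\ge2$. There is a $\Sigma^0_\xi$ ideal which no $\Delta^0_\xi$ set separates from its dual filter if and only if $\xi\ne3$.
\end{corollary}
\begin{proof}
Write $\xi=1+\alpha$. By Proposition \ref{prop:represent} and Corollary \ref{cor:lower}\ref{it:l1}, these are exactly the $\Sigma^0_\xi$ ideals of rank $\alpha$. Now apply Theorem \ref{thm:sigma}.
\end{proof}

\begin{remark}
Identity \eqref{eq:formula} holds for arbitrary disjoint sets $P_0$ and $P_1$. Consequently, Theorem \ref{thm:main} remains true with any projective class $\Sigma^1_n$ or $\Pi^1_n$ in place of $\Sigma^0_\xi$.
\end{remark}

\subsection{Open questions}

The definition of $\Fin^n$ uses only hereditary families, that is, families closed under subsets. The sets $H_{e,g}$ in \eqref{eq:formula} need not be hereditary. We do not know whether this is essential.

\begin{question}
Is there an ideal of rank $3$ of the form $\bigcup_i\bigcap_jH_{i,j}$, where each $H_{i,j}$ is a hereditary $F_\sigma$ set?
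\end{question}

An ideal is \emph{homogeneous} if it is isomorphic to its restriction to each set outside the ideal. The ideals $\Fin^n$ have this property.

\begin{question}
Let $n\ge3$. Is there a homogeneous $\Sigma^0_{n+1}$ ideal of rank $n$?
\end{question}

\end{document}
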